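\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\lgon}{lgon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}

\title{Linear projection and the gonality of complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complete intersection curve in $\PP^n$. Can a map $C\to\PP^1$ of least degree always be found among the linear projections? The answer is known to be yes for $n\leq 3$, and when the degrees of the equations satisfy $4\leq a_1<a_2\leq\dots\leq a_{n-1}$. We show that in general it is no, and we decide the question for all but finitely many multidegrees. If the product of the degrees $a_i\leq 3$ is at most $4$, then the gonality of every smooth curve of that multidegree is computed by a projection. If this product exceeds $4$, then, with finitely many exceptions, some smooth curve of that multidegree is a counterexample.
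\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $C\subseteq\PP^n$ be a smooth complete intersection curve of type $\ba=(a_1,\dots,a_{n-1})$, where $2\leq a_1\leq\dots\leq a_{n-1}$. Its gonality $\gon(C)$ is the least degree of a nonconstant map $C\to\PP^1$. Projection from a linear space $\Lambda$ of codimension $2$ is such a map, of degree $\deg C-\deg(\Lambda\cap C)$. So if we put
\[
\lgon(C):=\deg C-\max_{\Lambda}\deg(\Lambda\cap C),
\]
then $\gon(C)\leq\lgon(C)<\deg C$. The following problem goes back to Noether's theorem on plane curves, and was taken up for general $n$ by Hotchkiss, Lau and Ullery \cite{HLU}.

\begin{question}\label{q:main}
For which types $\ba$ does every smooth complete intersection curve $C$ of type $\ba$ satisfy $\gon(C)=\lgon(C)$?
\end{question}

The cases known so far are these.

\begin{theorem}\label{thm:known}
We have $\gon(C)=\lgon(C)$ in each of the following cases:
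\begin{enumerate}
\item $n=2$ \textup{(Noether; see \cite{Har})};
\item $n=3$ \textup{(Basili \cite{Bas})};
\item $4\leq a_1<a_2$ \textup{(Hotchkiss--Lau--Ullery \cite{HLU})}.
\end{enumerate}
\end{theorem}

For $n\geq4$, this leaves out every type with $a_1=a_2$ and every type involving a quadric or a cubic. For arbitrary types, Lazarsfeld proved a lower bound.

\begin{proposition}[{\cite[Exercise 4.12]{Laz}}]
We have $\gon(C)\geq(a_1-1)a_2\cdots a_{n-1}$.
\end{proposition}

Our main result says that the answer to Question~\ref{q:main} is governed by the number
\[
d(\ba):=\prod_{a_i\leq 3}a_i ,
\]
where the empty product is $1$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following hold for every type $\ba$.
\begin{enumerate}
\item If $d(\ba)\leq4$, then $\gon(C)=\lgon(C)$ for every smooth complete intersection curve $C$ of type $\ba$.
\item If $d(\ba)>4$, and $a_{n-1}\geq10$ or $n\geq n_0$, then there is a smooth complete intersection curve $C$ of type $\ba$ with
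\[
\gon(C)\leq\tfrac89\deg C<\lgon(C).
\]
\end{enumerate}
\end{theorem}

Thus the answer is positive when the degrees $a_i\leq3$ form one of the lists $\emptyset$, $(2)$, $(3)$, $(2,2)$. It is negative for all but finitely many other types, for instance for intersections of many quadrics. The types that the theorem does not decide have $a_{n-1}\leq9$ and $n<n_0$. Some exceptions are necessary, since Theorem~\ref{thm:known}(2) covers $(2,3)$ and $(3,3)$. A small counterexample is a curve of type $(2,3,7)$ in $\PP^4$ with $\gon(C)\leq35$ and $\lgon(C)\geq36$; see Section~\ref{sec:surfaces}.

We prove Theorem~\ref{thm:main} by relating pencils on $C$ to pencils on complete intersections that contain $C$.

\subsection{Pencils on ambient varieties}

The first result describes all pencils of small degree, with no hypothesis on the type.

\begin{theorem}\label{thm:forms}
Let $\varphi\colon C\to\PP^1$ be a map of degree $\delta$ with $0<\delta<\frac{a_1}{4}\deg C$. Then $\varphi$ is the ratio of two forms of some degree $e<a_1/2$, and
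\[
e(a_1-e)a_2\cdots a_{n-1}\leq\delta\leq e\,a_1a_2\cdots a_{n-1}.
\]
In particular, if $a_1\geq4$, then every nonconstant map $C\to\PP^1$ of degree less than $\deg C$ is a linear projection.
\end{theorem}

The last statement is proved in \cite{HLU} under the additional hypothesis $a_1<a_2$. The inequalities give gaps in the set of degrees of maps $C\to\PP^1$; for plane curves these are the gaps of Greco and Raciti \cite{GR}. To allow quadrics and cubics among the equations, we use the following relative version.

\begin{theorem}\label{thm:extension}
Let $Y\subseteq\PP^n$ be a complete intersection of dimension $r+1\geq2$. Let $C=Y\cap V(f_1,\dots,f_r)$ be a smooth curve, where $b_i=\deg f_i$ and $4\leq b_1\leq\dots\leq b_r$. Let $\varphi\colon C\to\PP^1$ have degree $\gon(C)$. Then $Y$ is normal, and there is a rational function $\psi$ on $Y$ such that
\begin{enumerate}
\item its divisors of zeros and poles $D_0,D_\infty$ do not contain $C$, and $\psi|_C=\varphi$;
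\item $\deg D_\infty<\frac{b_1}{2}\deg Y$.
\end{enumerate}
\end{theorem}

The counterexamples come from the next two statements.

\begin{proposition}\label{prop:surface}
Let $\bc=(c_1,\dots,c_{n-2})$, where $c_i\geq2$ and $d(\bc)>4$. There is a smooth complete intersection surface $S\subseteq\PP^n$ of type $\bc$ such that
\begin{enumerate}
\item every hyperplane section of $S$ is integral;
\item some morphism $S\to\PP^1$ has fibres of dimension one and degree at most $\frac89\deg S$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:secant}
There is an integer $n_0\geq5$ with the following property. Let $n\geq n_0$, and let $S\subseteq\PP^n$ be a smooth complete intersection surface, with degrees between $2$ and $9$, whose hyperplane sections are all integral. Let $C$ be cut on $S$ by a very general form of degree $a$, where $2\leq a\leq9$. Then $\deg(\Lambda\cap C)<\frac19\deg C$ for every linear space $\Lambda$ of codimension $2$.
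\end{proposition}

The paper is organized as follows. Section~\ref{sec:background} describes the origin of the methods, derives Theorem~\ref{thm:main}(2) from the two propositions, and lists the results we quote. Theorems~\ref{thm:forms} and~\ref{thm:extension} are proved in Section~\ref{sec:extension}, and Theorem~\ref{thm:main}(1) is deduced from them in Section~\ref{sec:positive}. Propositions~\ref{prop:surface} and~\ref{prop:secant} are proved in Sections~\ref{sec:surfaces} and~\ref{sec:secant}.

\section{Background}\label{sec:background}

\subsection{Pencils on curves and vector bundles on surfaces}

Linear series on complete intersections in $\PP^3$ were studied by Ciliberto and Lazarsfeld \cite{CL} before Basili's work. Hartshorne and Schlesinger \cite{HS} treated general arithmetically Cohen--Macaulay space curves.

Serrano \cite{Ser} and Reider \cite{Rei} showed that a pencil of small degree on a sufficiently positive curve in a surface comes from the surface. Lazarsfeld \cite{Laz} applied the vector bundle form of this argument to a complete intersection surface containing $C$. This is also the starting point of \cite{HLU} and of Section~\ref{sec:extension}; in particular, the existence part of Lemma~\ref{lem:surface} is their argument. The difficulty is that a surface through $C$ may have a large Picard group. In \cite{HLU} this is handled by a Noether--Lefschetz theorem. We instead use the fact that the extension of the pencil to the surface is unique. It is therefore defined over the field of definition of the generic surface through $C$, and the extensions to different surfaces can be glued.

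Our simplest counterexamples lie on K3 surfaces. That elliptic pencils cut out pencils of small degree on curves in a K3 surface is a familiar phenomenon, going back to Saint-Donat \cite{SD}.

\subsection{Reduction of Theorem~\ref{thm:main}(2) to Propositions~\ref{prop:surface} and~\ref{prop:secant}}\label{subsec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) assuming Propositions~\ref{prop:surface} and~\ref{prop:secant}]
Put $\bc=(a_1,\dots,a_{n-2})$. If $a_{n-1}\geq4$, then $d(\bc)=d(\ba)>4$. Otherwise $n\geq n_0\geq 5$ and $d(\bc)\geq8$. Let $S$ be given by Proposition~\ref{prop:surface}, and let $C$ be cut on $S$ by a very general form of degree $a_{n-1}$. Restricting the morphism $S\to\PP^1$ to $C$ gives $\gon(C)\leq\frac89\deg C$.

Since the hyperplane sections of $S$ are integral, $\Lambda\cap S$ is finite for every $\Lambda$ of codimension $2$. Hence
\begin{equation}\label{eq:trivial}
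\deg(\Lambda\cap C)\leq\deg(\Lambda\cap S)=\deg S=\frac{\deg C}{a_{n-1}}.
\end{equation}
If $a_{n-1}\geq10$, this gives $\lgon(C)>\frac89\deg C$. If $a_{n-1}\leq9$, then $n\geq n_0$, and Proposition~\ref{prop:secant} gives the same inequality.
\end{proof}

\subsection{Artinian reduction}

For a finite scheme $B\subseteq\PP^n$, let $h_B$ be its Hilbert function. Its Artinian reduction $A$ is the quotient of its homogeneous coordinate ring by a general linear form. We have $\dim A=\deg B$ and $\dim A_{\leq i}=h_B(i)$; see \cite{EGH} and \cite[Section 2.3]{Lin}. As in those papers, we combine these equalities with Macaulay's growth theorem.

\begin{lemma}\label{lem:artinian}
Let $B$ be a subscheme of a finite complete intersection of degrees $d_1,\dots,d_n$ in $\PP^n$, and put $s=\sum(d_i-1)$. If $h_B(2)\leq\binom{q+1}{2}$, then
\[
\deg B\leq\tbinom{q+1}{2}+\tbinom{q+s}{q}.
\]
\end{lemma}

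\begin{proof}
The algebra $A$ is a quotient of the Artinian reduction of the complete intersection, so $A_i=0$ for $i>s$. We have $\dim A_{\leq2}\leq\binom{q+1}{2}$. By Macaulay's theorem, $\dim A_i\leq\binom{q+i-1}{i}$ for all $i\geq2$. Now sum over $i\leq s$.
\end{proof}

\subsection{Results on surfaces and class groups}

The first statement holds over any algebraically closed field of characteristic zero.

\begin{theorem}[Bogomolov; see {\cite[Section 4]{Laz}}]\label{thm:bog}
Let $E$ be a rank two vector bundle on a smooth projective surface, with $c_1(E)^2>4c_2(E)$. Then there is an injection $\cO(N)\to E$ such that $2N-c_1(E)$ has positive square and positive intersection with every ample class.
\end{theorem}

\begin{theorem}[Hidaka--Watanabe \cite{HW}]\label{thm:HW}
A normal cubic surface in $\PP^3$, or a normal complete intersection of two quadrics in $\PP^4$, is either rational with only rational double points, or a cone over a smooth curve of genus one.
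\end{theorem}

\begin{theorem}[del Pezzo, Bertini; see \cite{EH}]\label{thm:minimal}
An integral variety $D\subseteq\PP^n$ spans a linear space of dimension at most $\dim D+\deg D-1$. If $D$ spans $\PP^n$ and has codimension $3$ and degree $4$, then its ideal is generated by the $2\times2$ minors of a $2\times4$ matrix, or of a symmetric $3\times3$ matrix, of linear forms.
\end{theorem}

We need only the following special cases of the Lefschetz theorems of Ravindra and Srinivas.

\begin{theorem}[\cite{RS1,RS2}]\label{thm:RS}
Let $X$ be a normal projective variety and $L$ a very ample line bundle on $X$.
\begin{enumerate}
\item If $\dim X\geq4$, then $\Cl(X)\to\Cl(X')$ is an isomorphism for general $X'\in|L|$.
\item Let $\dim X=3$, and let $\sigma\colon\widetilde X\to X$ be a resolution. If $\omega_X\otimes L$ and $\sigma_*\omega_{\widetilde X}\otimes L$ are globally generated, then $\Cl(X)\to\Cl(X')$ is an isomorphism for very general $X'\in|L|$.
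\end{enumerate}
\end{theorem}

\section{Extension of pencils}\label{sec:extension}

We begin with a single surface.

\begin{lemma}\label{lem:surface}
Let $S$ be a normal projective surface over an algebraically closed field of characteristic zero. Let $C$ be a smooth irreducible ample Cartier divisor on $S$, and let $\varphi\colon C\to\PP^1$ have degree $\delta>0$, with $4\delta<C^2$. Then there is exactly one rational function $\psi$ on $S$ that restricts to $\varphi$ on $C$ and whose divisor of poles $M$ satisfies $M\cdot C<C^2/2$. Moreover, $M|_C=\varphi^*(\infty)+B$, where $B$ is effective and
\begin{equation}\label{eq:base}
\deg B\leq\frac{(M\cdot C)^2}{C^2},\qquad \deg B<\delta .
\end{equation}
\end{lemma}

\begin{proof}
The surface is smooth along $C$. Let $\widetilde S$ be a resolution that is an isomorphism near $C$. Write $\varphi=v_0/v_\infty$, where $v_0,v_\infty$ are sections of $L=\varphi^*\cO(1)$ without common zeros. The kernel $E$ of $(v_0,v_\infty)\colon\cO_{\widetilde S}^{2}\to L$ is a vector bundle with $c_1(E)=-C$ and $c_2(E)=\delta$. Theorem~\ref{thm:bog} and the Hodge index theorem give an injection $\cO(-D)\to E$ with $(C-2D)\cdot C>0$.

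This injection is a nonzero pair of sections $s,s'$ of $\cO(D)$ with $sv_0+s'v_\infty=0$ on $C$. If one of them vanished on $C$, both would. Then $D-C$ would be linearly equivalent to an effective divisor, giving $D\cdot C\geq C^2$, which is false. So $\psi=-s'/s$ restricts to $\varphi$, and $M\cdot C\leq D\cdot C<C^2/2$.

Suppose $\psi'\neq\psi$ is a second such function. Then $\psi-\psi'$ vanishes on $C$, so its divisor of zeros has intersection at least $C^2$ with $C$. Its divisor of poles has intersection less than $C^2$ with $C$. This contradiction proves uniqueness.

Finally, let $\widetilde M_0$ and $\widetilde M$ be the divisors of zeros and poles of $\psi$ on $\widetilde S$. They have no common component, and $B=\widetilde M_0\cap\widetilde M\cap C$. By the Hodge index theorem,
\[
\deg B\leq\widetilde M^2\leq\frac{(M\cdot C)^2}{C^2}<\frac{M\cdot C}{2}.
\]
Since $\delta=M\cdot C-\deg B$, both inequalities follow.
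\end{proof}

For the rest of this section, $Y\subseteq\PP^n$ is a complete intersection of dimension $r+1\geq 2$, possibly $\PP^n$ itself. We let $C=Y\cap V(f_1,\dots,f_r)$ be a smooth curve, with $b_i=\deg f_i$ in increasing order, and we let $\varphi\colon C\to\PP^1$ have degree $\delta$ with $0<4\delta<b_1\deg C$. Write $H$ for the hyperplane class, and put
\[
a=b_1,\qquad \kappa=b_2\cdots b_r .
\]
We make the following observations.
\begin{enumerate}
\item The variety $Y$ is smooth along $C$. So $\Sing Y$ misses $V(f_1,\dots,f_r)$ and has codimension at least $2$. Hence $Y$ is normal and irreducible.
\item Let $P$ be the affine space of tuples $h=(h_2,\dots,h_r)$, where $h_i$ is a form of degree $b_i-a$. Put
\[
S_h=Y\cap V(f_2-h_2f_1,\dots,f_r-h_rf_1).
\]
Then $S_h\cap V(f_1)=C$. So $S_h$ is a surface that is smooth along $C$, and on it $C\sim aH$ and $C^2=a\deg C>4\delta$.
\item On $Y\setminus V(f_1)$, the equations of $S_h$ move in base point free systems. So a general $S_h$ is normal and irreducible, and it meets any given subvariety of codimension at least $2$ in $Y$ in only finitely many points outside $C$.
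\item For general $h$, Lemma~\ref{lem:surface} gives a function $\psi_h$ on $S_h$, with divisors $M_h$ and $B_h$. We put $e=\deg M_h/\deg S_h$, so that $e<a/2$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
There is a rational function $\psi$ on $Y$ with $\psi|_{S_h}=\psi_h$ for general $h$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the variety of pairs $(y,h)$ with $y\in S_h\setminus C$. It is an affine bundle over $Y\setminus V(f_1)$. The fibre over $y$ is a translate of the space of tuples $(u_2,\dots,u_r)\in P$ with $u_i(y)=0$ for all $i$.

Let $K=\CC(P)$, and apply Lemma~\ref{lem:surface} to the generic surface $S_h$ over $\overline K$. The curve $C$ and the map $\varphi$ are defined over $\CC$. So, by uniqueness, the resulting function is invariant under $\operatorname{Gal}(\overline K/K)$. It is therefore a rational function $\Psi$ on $\mathcal S$. Using uniqueness again, $\Psi$ specializes to $\psi_h$ for general $h$.

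It remains to show that $\Psi$ is constant on a general fibre of $\mathcal S\to Y$. Fix $i$ with $b_i>a$; when $b_i=a$, the condition $u_i(y)=0$ forces $u_i=0$. Take a general $h$ and a general form $u$ of degree $b_i-a$, and let $h'$ be obtained from $h$ by adding $u$ to $h_i$. The pair $(h',u)$ is also general. The curve
\[
\Gamma=S_h\cap V(u)=S_{h'}\cap V(u)
\]
is smooth and irreducible. It meets $C$ in $a\deg\Gamma$ distinct points, and at these points both $\psi_h$ and $\psi_{h'}$ are regular and equal to $\varphi$. Each of the two functions has at most $e\deg\Gamma$ poles on $\Gamma$. As $2e<a$, they agree on $\Gamma$.

Thus $\Psi(y,h')=\Psi(y,h)$ on a dense subset of the irreducible variety of triples $(y,h,u)$ with $(y,h)\in\mathcal S$ and $u(y)=0$. These translations, for the various $i$, generate all translations of the fibre.
\end{proof}

Let $D_0,D_\infty$ be the divisors of zeros and poles of $\psi$ on $Y$. By observation (3), the only curve in a general $S_h$ that can lie in $D_0\cap D_\infty$ is $C$. Hence there is an integer $k\geq0$ with
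\begin{equation}\label{eq:restrict}
D_\infty|_{S_h}=M_h+kC,\qquad\text{and so}\qquad \deg D_\infty=(e+ka)\deg Y .
\end{equation}
The coefficient of $C$ in $D_0|_{S_h}$ is also $k$, since $\psi_h$ restricts to $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Take $Y=\PP^n$. By \eqref{eq:restrict}, $e$ is an integer and $M_h\sim eH$. Since $S_h$ is a complete intersection, the sections of $\cO_{S_h}(e)$ are forms. So $\psi_h$, and hence $\varphi$, is a ratio of forms of degree $e$. We have $\delta=e\deg C-\deg B_h$, and \eqref{eq:base} gives $0\leq\deg B_h\leq e^2a_2\cdots a_{n-1}$. This proves the inequalities.

If $a_1\geq4$ and $\delta<\deg C$, then $e(a_1-e)<a_1$. For $2\leq e<a_1/2$ we would have $e(a_1-e)\geq2(a_1-2)\geq a_1$. So $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We have $4\gon(C)<4\deg C\leq a\deg C$, so the construction above applies. By \eqref{eq:restrict}, it suffices to show that $k=0$. This is clear if $r=1$, so assume $r\geq2$.

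Write $\psi=s_0/s_\infty$, where $s_0,s_\infty$ are sections of $\cO_Y(D_\infty)$ with divisors $D_0,D_\infty$. This sheaf is invertible near $C$. The normal bundle of $C$ in $Y$ is $\bigoplus\cO_C(b_i)$, with coordinates $f_1,\dots,f_r$, and $S_h$ has normal direction $(1:h_2:\dots:h_r)$ along $C$. At any given point of $C$, these directions are dense as $h$ varies. Therefore both $s_0$ and $s_\infty$ have multiplicity $k$ along $C$. Let $\sigma_0$ and $\sigma_\infty$ be their leading forms. They have degree $k$ in $f_1,\dots,f_r$, and the coefficient of $f^\alpha$ is a section of $\cO_C(D_\infty)(-\sum\alpha_ib_i)$.

\smallskip
\noindent\textbf{Claim:} Each of $\sigma_0$ and $\sigma_\infty$ is the product of a section on $C$ with one and the same nonzero form $c$ of degree $k$. The form $c$ has constant coefficients and involves only those $f_i$ with $b_i=a$.

\noindent\textbf{Proof of Claim:} Write $\varphi=v_0/v_\infty$ as in Lemma~\ref{lem:surface}. Since $\psi_h|_C=\varphi$ for general $h$, we have $\sigma_0=\varphi\sigma_\infty$. As $v_0$ and $v_\infty$ have no common zero,
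\[
\sigma_0=v_0\sum_{|\alpha|=k}\tau_\alpha f^\alpha,\qquad
\sigma_\infty=v_\infty\sum_{|\alpha|=k}\tau_\alpha f^\alpha .
\]
By \eqref{eq:restrict}, $\tau_\alpha$ is a section of $\cO_C(B_h)(ka-\sum\alpha_ib_i)$. By \eqref{eq:base}, $\deg B_h<\gon(C)<\deg C$. So $\tau_\alpha=0$ unless $\sum\alpha_ib_i=ka$. Also $h^0(\cO_C(B_h))=1$, so the remaining $\tau_\alpha$ are proportional. This proves the claim.

\smallskip
Suppose $k\geq1$. Regard $c$ as a form on $\PP^n$, and let $y$ be a point of $Y\cap V(c)$ outside $C$. Let $i$ be the least index with $f_i(y)\neq0$. For $l>i$, choose a form $g_l$ of degree $b_l-b_i$ with $f_l(y)=g_l(y)f_i(y)$. Put
\[
S'=Y\cap V(f_1,\dots,f_{i-1})\cap V(f_l-g_lf_i:\ l>i).
\]
Then $y\in S'$ and $S'\cap V(f_i)=C$. So $S'$ is a surface, every component of which contains $C$. It is smooth along $C$, hence irreducible.

The normal direction of $S'$ along $C$ is $(0:\dots:0:1:g_{i+1}:\dots:g_r)$, and $c$ vanishes on it. Indeed, if $b_i>a$, then all the coordinates occurring in $c$ are zero. If $b_i=a$, they are constants proportional to the values $f_l(y)$. So $s_0$ and $s_\infty$ vanish on $S'$ to order at least $k+1$ along $C$.

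If $S'\not\subseteq D_\infty$, then $D_\infty$ meets the hypersurfaces defining $S'$ properly, in a cycle containing $(k+1)C$. B\'ezout's theorem then gives $\deg D_\infty\geq(k+1)b_i\deg Y$. This contradicts \eqref{eq:restrict}, because $e<a\leq b_i$. So $S'\subseteq D_\infty$, and in the same way $S'\subseteq D_0$.

We have shown that $D_0\cap D_\infty$ contains $(Y\cap V(c))\setminus C$, which has dimension at least $r$. But $D_0$ and $D_\infty$ have no common component. Hence $k=0$.
\end{proof}

\section{Reduction from Theorem~\ref{thm:main}(1) to Theorem~\ref{thm:extension}}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $d=d(\ba)$. If $d=1$, apply Theorem~\ref{thm:forms}. So let $2\leq d\leq4$, and let $Y$ be defined by the equations of $C$ of degree at most $3$. Then $Y$ is a quadric, a cubic, or an intersection of two quadrics, and $\deg Y=d$. If $Y=C$, then $C$ is a conic, a plane cubic or an elliptic quartic, and the statement is clear.

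Otherwise we use the notation of Section~\ref{sec:extension}, so that $a\geq4$ and $\deg C=ad\kappa$. Let $\varphi$ have degree $\delta=\gon(C)$, and let $\psi$ be given by Theorem~\ref{thm:extension}. After a change of coordinate on $\PP^1$, we may assume that $D=D_\infty$ and $D_0$ are general members of the pencil defined by $\psi$. In particular, $D$ is reduced. Put $m=\deg D=ed$. We make the following definitions and observations.

\begin{enumerate}
\item \emph{If $D$ lies in a hyperplane $V(\ell)$, we are done.} Indeed, $\ell\psi$ is then a section of $\cO_Y(1)$, hence a linear form, and $\varphi$ is a projection.

\item Let $Z$ be the scheme $D_0\cap D_\infty$ on the smooth locus of $Y$. It is Cohen--Macaulay of codimension $2$, or empty. Let $\beta$ be the degree of the closure of its cycle. We have
\begin{equation}\label{eq:delta}
\delta=am\kappa-\deg(Z\cap C)\geq\kappa(am-\beta).
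\end{equation}
For the inequality, note that a general $S_h$ meets the closure of $Z$ in a finite set. So $\deg(Z\cap C)\leq\deg(Z\cap S_h)\leq\kappa\beta$.

\item Let $\Sigma$ be a general linear section of $Y$ of dimension $2$; it is a normal surface. Put $\Gamma=D\cap\Sigma$, and let $\widetilde\Gamma$ be its strict transform on the minimal resolution of $\Sigma$. The curve $\widetilde\Gamma$ moves in a pencil without fixed components, and $\beta$ counts the base points lying over the smooth locus. With the Hodge index theorem, this gives
\[
\beta\leq\widetilde\Gamma^2\leq m^2/d .
\]

\item Consequently $\delta/\deg C\geq e(1-e/a)$. The right side is increasing for $e\leq a/2$. It is at least $\frac34$ at $e=1$ and at least $1$ at $e=2$. Since $e<a/2$ and $\delta<\deg C$, we get $e<2$. If $\delta<\frac34\deg C$, we get $e<1$.

\item If $\Sigma$ is a cone, then $Y$ has multiplicity $d$ along a subvariety of codimension $2$. Each point of multiplicity $d$ is a vertex of $Y$, so $Y$ is a cone over a curve.
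\end{enumerate}

We distinguish two cases.

\smallskip
\noindent\textbf{Case 1:} Suppose $Y$ contains a prime divisor of degree less than $d$.

By Theorem~\ref{thm:minimal}, every such divisor lies in a hyperplane. It even lies in a linear space of codimension $2$, unless $d\geq3$ and its degree is $d-1$. In that event, its residual in a hyperplane section is a linear space. So some $\Lambda$ of codimension $2$ contains a divisor of $Y$. This divisor meets $C$ in degree at least $\deg C/d$, and hence $\lgon(C)\leq\frac34\deg C$.

We may assume that $\delta<\lgon(C)$. By (4), $m<d$. If $D$ is prime, it lies in a hyperplane, and (1) applies.

If $D$ is not prime, then $d\geq 3$ and $\psi$ factors as $Y\dashrightarrow E\to\PP^1$, where $E$ is a smooth curve and the second map has degree at least $2$. Since $Y$ is normal, the first map is defined wherever $\psi$ is. So $\varphi$ also factors through $E$, and the minimality of $\delta$ shows that $E$ has positive genus. Then $\Sigma$ is not rational. By Theorem~\ref{thm:HW} and (5), $Y$ is a cone over a curve in $\PP^{d-1}$. The map to $E$ is constant on the rulings, so $D$ is a union of at most $d-1$ rulings. These lie in a hyperplane, and (1) applies again.

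\smallskip
\noindent\textbf{Case 2:} Suppose every prime divisor on $Y$ has degree at least $d$.

By (4) we have $d\leq m<2d$, so $D$ is prime. If $d=2$, the quadric $Y$ has rank at least $5$, so $\Cl(Y)=\ZZ H$. Then $D$ is a hyperplane section, and we are done.

Let $d\in\{3,4\}$. Since $Y$ is not a cone over a curve, $\Sigma$ has only rational double points, and its minimal resolution has canonical class $-H$. So
\[
2p_a(\widetilde\Gamma)-2=\widetilde\Gamma^2-m .
\]
From \eqref{eq:delta} and $\delta<ad\kappa$ we obtain $\beta>a(m-d)$. Altogether,
\[
4(m-d)<\widetilde\Gamma^2\leq m^2/d,\qquad \widetilde\Gamma^2\equiv m\pmod 2 .
\]
For $(d,m)=(3,4),(3,5),(4,6),(4,7)$, the last two conditions give $\widetilde\Gamma^2\leq4,7,8,11$ respectively, contradicting the first. Three possibilities remain. In each, we may assume by (1) that $D$ spans $\PP^n$. Then $\Gamma$ is an integral curve spanning $\PP^d$.

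\smallskip
\noindent\textbf{Case 2a:} $(d,m)=(3,3)$. The curve $\Gamma$ is a twisted cubic, so $\widetilde\Gamma^2=1$ and $\beta\leq1$. Thus $Z$ is either empty, or a reduced open subset of a linear space of codimension $3$ in $\PP^n$. Choose $\Lambda$ of codimension $2$ containing $Z$. By \eqref{eq:delta},
\[
\lgon(C)\leq\deg C-\deg(Z\cap C)=\delta .
\]

\smallskip
\noindent\textbf{Case 2b:} $(d,m)=(4,4)$. The ideal of $D$ is described by Theorem~\ref{thm:minimal}, and it contains the pencil of quadrics defining $Y$.

For a $2\times4$ matrix, the quadrics through $D$ are parametrized by $\bigwedge^2\CC^4$, and every pencil contains a decomposable element. For a symmetric matrix $T$, they are the quadrics $\operatorname{tr}(U\operatorname{adj}T)$ with $U$ constant and symmetric. Every pencil contains a matrix $U$ of rank at most $2$, which is the symmetric product of two vectors.

In both situations, the corresponding quadric is a $2\times2$ determinant of linear forms. It contains a linear space of codimension $2$, which meets $Y$ in a divisor of degree $2$. This contradicts the hypothesis of Case 2.

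\smallskip
\noindent\textbf{Case 2c:} $(d,m)=(4,5)$. Here $\widetilde\Gamma^2=5$, so $p_a(\Gamma)\geq p_a(\widetilde\Gamma)=1$. Hence $h^0(\cO_\Gamma(1))\leq5$ and $h^0(\cO_\Gamma(2))\leq10$. So $\Gamma\subseteq\PP^4$ is linearly normal and lies on at least $5$ independent quadrics.

These two properties pass from a general hyperplane section $X'$ to an integral variety $X$ of dimension at least $2$. Indeed, $H^1(\cI_X)=0$, so $H^1(\cI_X(1))$ injects into $H^1(\cI_{X'}(1))=0$, and then $H^0(\cI_X(2))\to H^0(\cI_{X'}(2))$ is onto. Therefore $D$ lies on a quadric not containing $Y$. The residual divisor has degree $8-5=3$, which again contradicts the hypothesis of Case 2.
\end{proof}

\section{Surfaces with a pencil of small degree}\label{sec:surfaces}

The condition $d(\bc)>4$ means that $\bc$ contains one of the lists $(2,3)$, $(2,2,2)$, $(3,3)$. We treat these three types first.

\begin{lemma}\label{lem:models}
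For each of the types $(2,3)$, $(2,2,2)$ and $(3,3)$, there is a smooth complete intersection surface $S_0$ of that type, with a morphism to $\PP^1$ whose fibre class $F$ has the following properties:
\begin{enumerate}
\item $\Pic(S_0)$ is generated by $H$ and $F$;
\item $H-F$ is not effective;
\item $F\cdot H/H^2$ equals $\frac56$, $\frac34$ and $\frac89$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{Types $(2,3)$ and $(2,2,2)$.} Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mor}. Take $\ZZ H\oplus\ZZ F$ with $F^2=0$ and $(H^2,H\cdot F)=(6,5)$ or $(8,6)$. The quadratic forms are $2x(3x+5y)$ and $4x(2x+3y)$, and neither represents $-2$. So every effective class has nonnegative square. After a change of sign, $H$ is ample and $|F|$ is an elliptic pencil. Since $(H-F)^2=-4$, property (2) holds.

The primitive isotropic classes of positive degree have degrees $5,15$ in the first lattice and $6,12$ in the second. So the surface has no elliptic curve of degree at most $3$, and $H$ is primitive. By \cite[Theorems 5.2, 6.1 and 7.2]{SD}, $H$ embeds it as a complete intersection of type $(2,3)$ or $(2,2,2)$ respectively.

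\smallskip
\noindent\textbf{Type $(3,3)$.} Let $x,y,z$ be triples of variables, of weights $1,1,2$. Consider
\[
X=\{x\cdot z=y\cdot z=0\}\subseteq\PP(1^6,2^3).
\]
Its affine cone is a complete intersection of dimension $7$, singular only where $z=x\times y=0$. So $X$ is normal, of dimension $6$. On the chart $x_1=1$ we can eliminate $z_1$, and the remaining equation is
\[
(y_2-y_1x_2)z_2+(y_3-y_1x_3)z_3=0 .
\]
This chart is the product of $\mathbb A^3$ with the cone over a smooth quadric surface. Its singularities are rational, and its class group is generated by $\{z=0\}$. The charts $x_i=1$ and $y_i=1$ are all alike.

The divisor $\{x_1=0\}$ is prime. Indeed, on the affine cone its part with $(z_2,z_3)\neq0$ is a vector bundle of rank $3$ over an irreducible threefold, and the rest has dimension $5$. So $\Cl(X)$ is generated by $\{x_1=0\}$ and $\{z=0\}$.

The bundle $\cO_X(2)$ is very ample. Three general members of $|\cO_X(2)|$ impose $z=q(x,y)$, where $q$ is a general triple of quadrics. They miss the plane $x=y=0$, and they cut out a threefold
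\[
X'=\{x\cdot q=y\cdot q=0\}\subseteq\PP^5 .
\]
It has rational singularities and trivial canonical sheaf. It is smooth outside the finite set $q=x\times y=0$. Let $S_0$ be a very general hyperplane section of $X'$. By Theorem~\ref{thm:RS}, $\Pic(S_0)$ is generated by $H$ and the curve $F=\{q=0\}$.

On $S_0$, the vectors $q$ and $x\times y$ are proportional and never both zero. Their ratio is a morphism $S_0\to\PP^1$ with fibre $F$ over $0$. Since $F$ is a complete intersection of three quadrics in $\PP^4$, it has degree $8$ and lies in no hyperplane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
Let $S_0\subseteq\PP^N$ be a surface from Lemma~\ref{lem:models} whose type is contained in $\bc$. Let $c'_1,\dots,c'_t$ be the remaining entries of $\bc$, so that $n=N+t$. If $t=0$, put $S=S_0$. Otherwise, let $W\subseteq\PP^n$ be the cone over $S_0$ with vertex $\PP^{t-1}$, and cut $W$ by very general forms of degrees $c'_1,\dots,c'_t$. The result is a smooth surface $S$ of type $\bc$ that misses the vertex. Let $\pi\colon S\to S_0$ be the projection.

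\smallskip
\noindent\textbf{Claim:} $\Pic(S)=\pi^*\Pic(S_0)$, and $\pi^*(H-F)$ is not effective.

\noindent\textbf{Proof of Claim:} We may assume $t\geq1$. The complement of the vertex in $W$ is a vector bundle over $S_0$, so $\Cl(W)=\Pic(S_0)$. By Theorem~\ref{thm:RS}(1), the threefold $X$ cut by the first $t-1$ forms has the same class group.

The threefold $X$ meets the vertex in finitely many points, and near each of them it is analytically the affine cone over $S_0$. The ideal sheaf $\cI$ of these points is generated by the coordinates of $\PP^N$. Write $\omega_{S_0}=\cO(\epsilon)$, where $\epsilon\in\{0,1\}$. Blowing up $\cI$ gives a resolution $\sigma$ with discrepancy $-\epsilon-1$, so $\sigma_*\omega_{\widetilde X}=\cI^{\epsilon+1}\omega_X$. Moreover,
\[
\omega_X(c'_t)=\cO_X\Big(\epsilon+\sum_{l=1}^t(c'_l-1)\Big),
\]
and this twist is at least $\epsilon+1$. So Theorem~\ref{thm:RS}(2) applies and gives the first assertion.

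The homogeneous coordinate ring of $S$ is a finite free graded module over that of $S_0$. Hence $\pi_*\cO_S$ is a sum of bundles $\cO(-l)$ with $l\geq0$. The second assertion now follows from Lemma~\ref{lem:models}(2). This proves the claim.

\smallskip
We write $F$ also for $\pi^*F$. The composite $S\to S_0\to\PP^1$ has fibres of degree $F\cdot H\leq\frac89\deg S$, which proves (2).

For (1), suppose $H\sim D+D'$ with $D,D'$ effective and nonzero. Write $D\sim iH+jF$. Since $F$ is nef and $F^2=0$, intersecting $D$ and $D'$ with $F$ shows that $i\in\{0,1\}$. After exchanging $D$ and $D'$ if necessary, we have $i=0$ and $j\geq1$. Then $H-F\sim D'+(j-1)F$ is effective, contrary to the claim.
\end{proof}

For example, let $C$ be any smooth curve cut by a form of degree $7$ on the surface of type $(2,3)$ above. The elliptic pencil has degree $35$ on $C$, while \eqref{eq:trivial} gives $\lgon(C)\geq42-6=36$.

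\section{Bound on $\deg(\Lambda\cap C)$}\label{sec:secant}

\begin{proof}[Proof of Proposition~\ref{prop:secant}]
Let $k_0\subseteq\CC$ be a countable algebraically closed field over which $S$ is defined. Let $C=S\cap V(g)$, where the coefficients of $g$ are algebraically independent over $k_0$. Fix $\Lambda$. The Grassmannian of such spaces has dimension $2n-2$. So $\Lambda$ is defined over an algebraically closed field $K\subseteq\CC$ of transcendence degree at most $2n-2$ over $k_0$.

The scheme $\Lambda\cap S$ is finite, of degree $\deg S$. Choose a hyperplane $V(\ell)\supseteq\Lambda$, defined over $K$, that is general in this pencil. Then $\Gamma=S\cap V(\ell)$ is an integral curve not contained in $C$. At each $p\in\Lambda\cap S$, its multiplicity $\mu_p$ is the least in the pencil. Two general members meet at $p$ with multiplicity at least $\mu_p^2$, so $\mu_p\leq\sqrt{\deg S}$.

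\smallskip
\noindent\textbf{Claim:} There is a finite scheme $B\subseteq C\cap V(\ell)$, defined over $K$, with
\[
\deg(\Lambda\cap C)\leq\sqrt{\deg S}\cdot\deg B .
\]

\noindent\textbf{Proof of Claim:} Let $p\in\Lambda\cap C$. The point $p$ and the branches of $\Gamma$ at $p$ are defined over $K$. For a branch $\gamma$, let $v_\gamma$ be its valuation and $\mu_\gamma$ its multiplicity. Choose $\gamma$ so that $s_p=v_\gamma(g)/\mu_\gamma$ is as large as possible. The multiplicities of the branches add up to $\mu_p$, so
\[
\deg_p(\Lambda\cap C)\leq(C\cdot\Gamma)_p\leq\mu_ps_p .
\]
Let $B_p\subseteq\Gamma$ be defined by the ideal $\{w\in\cO_{\Gamma,p}:v_\gamma(w)\geq v_\gamma(g)\}$. It lies in $C$. It depends only on $\gamma$ and an integer, so it is defined over $K$. If $v_\gamma(w)=\mu_\gamma$, then the powers $w^i$ with $0\leq i<s_p$ are linearly independent on $B_p$. So $\deg B_p\geq s_p$, and we take $B=\bigcup_pB_p$. This proves the claim.

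\smallskip
The coefficients of $g$ satisfy $h_B(a)$ independent linear equations over $K$, but they are algebraically independent over $k_0$. Comparing transcendence degrees gives
\[
h_B(2)\leq h_B(a)\leq2n-2 .
\]
Now apply Lemma~\ref{lem:artinian} to the complete intersection $C\cap V(\ell)$, with $s\leq8n$ and $q=\lceil2\sqrt n\rceil$. We obtain
\[
\deg B\leq\tbinom{q+1}{2}+\tbinom{q+8n}{q}=\exp\big(O(\sqrt n\log n)\big).
\]
Since $\deg C\geq2\deg S$ and $\deg S\geq2^{n-2}$,
\[
\frac{\deg(\Lambda\cap C)}{\deg C}\leq\frac{\deg B}{2\sqrt{\deg S}}\leq2^{-n/2}\exp\big(O(\sqrt n\log n)\big).
\]
The implied constant is absolute, so the right side is less than $\frac19$ for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} B. Basili, \emph{Indice de Clifford des intersections compl\`etes de l'espace}, Bull. Soc. Math. France \textbf{124} (1996), 61--95.

\bibitem{CL} C. Ciliberto and R. Lazarsfeld, \emph{On the uniqueness of certain linear series on some classes of curves}, in Complete Intersections, Lecture Notes in Math. 1092, Springer, 1984, 198--213.

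\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46} (1987), 3--13.

\bibitem{GR} S. Greco and G. Raciti, \emph{The L\"uroth semigroup of plane algebraic curves}, Pacific J. Math. \textbf{151} (1991), 43--56.

\bibitem{Har} R. Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986), 375--386.

\bibitem{HS} R. Hartshorne and E. Schlesinger, \emph{Gonality of a general ACM curve in $\PP^3$}, Pacific J. Math. \textbf{251} (2011), 269--313.

\bibitem{HW} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

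\bibitem{HLU} J. Hotchkiss, C. C. Lau and B. Ullery, \emph{The gonality of complete intersection curves}, J. Algebra \textbf{560} (2020), 579--608.

\bibitem{Laz} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex Algebraic Geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

\bibitem{Lin} Y. Lin, \emph{Artinian reduction applied to the Largest Intersection Problem}, arXiv:2611.01273.

\bibitem{Mor} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem{RS1} G. V. Ravindra and V. Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem{RS2} G. V. Ravindra and V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem{Rei} I. Reider, \emph{Some applications of Bogomolov's theorem}, in Problems in the Theory of Surfaces and their Classification (Cortona, 1988), Academic Press, 1991.

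\bibitem{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{Ser} F. Serrano, \emph{Extension of morphisms defined on a divisor}, Math. Ann. \textbf{277} (1987), 395--413.

\end{thebibliography}

\end{document}
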